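\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{notation}{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\diag}{\operatorname{diag}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A short proof that the parabolic Harnack inequality yields a jump kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Murugan showed that a symmetric pure jump process satisfying the parabolic Harnack inequality has an absolutely continuous jumping measure. We give a short proof that uses no heat kernel, L\'evy system or covering lemma, and that does not need volume doubling. The main step is a mean value inequality for the semigroup at a fixed time, obtained by applying the Harnack inequality to the probability of an event involving two deterministic times.
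\end{abstract}

\section{Introduction}

For diffusions on manifolds, Grigor'yan \cite{Gri} and Saloff-Coste \cite{Sal} showed that the parabolic Harnack inequality amounts to volume doubling together with a Poincar\'e inequality. For processes with jumps it also forces some regularity of the jump intensity. Barlow, Bass and Kumagai \cite{BBK} showed this on graphs: the rate of jumps from $x$ to $y$ is at most a constant times the average rate of jumps to $y$ from points near $x$. This condition, called (UJS), is part of the characterization of the parabolic Harnack inequality on metric measure spaces by Chen, Kumagai and Wang \cite{CKW}.

In \cite{CKW} the jumping measure is assumed to have the form $\widetilde J(x,dy)\,\mu(dx)$, where $\mu$ is the reference measure. Liu and Murugan \cite{LM} showed that this assumption is redundant, since the Harnack inequality makes the jumping measure absolutely continuous with respect to $\mu\otimes\mu$. This note gives an elementary proof of their theorem, under fewer hypotheses.

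\subsection{Framework and result}

Throughout, $(M,d)$ is a locally compact separable metric space and $\mu$ is a Radon measure on $M$ with full support. Open balls are written $B(x,r)$, and $\diag$ is the diagonal of $M\times M$. We fix a regular symmetric Dirichlet form $(\sE,\sF)$ on $L^2(M,\mu)$ of \emph{pure jump type}:
\[
\sE(f,f)=\int_{M\times M\setminus\diag}(f(x)-f(y))^2\,J(dx,dy),\qquad f\in\sF\cap C_c(M).
\]
Here the \emph{jumping measure} $J$ is a symmetric Radon measure on $M\times M\setminus\diag$. A density of $J$ with respect to $\mu\otimes\mu$, when there is one, is called a \emph{jump kernel}.

Let $X=(X_t,\bP^x)$ be the associated Hunt process, with shift operators $\theta_t$. It is defined for starting points outside a properly exceptional set $\sN$, which we take to be Borel \cite[Theorems 4.1.1 and 7.2.1]{FOT}. Thus $\mu(\sN)=0$, and $X$ almost surely never visits $\sN$. All functions are set equal to zero at the cemetery point $\Delta$. The operators $P_tf(x)=\bE^x f(X_t)$ are $\mu$-symmetric and sub-Markovian, and they form the strongly continuous semigroup of $(\sE,\sF)$ on $L^2(M,\mu)$.

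We use the same notions of caloric function and Harnack inequality as \cite{LM}.

\begin{definition}
Let $Q=(a,b)\times B(x_0,r)$. A nearly Borel function $u$ on $[0,\infty)\times M$ (for instance, a Borel function) is \emph{caloric} on $Q$ if the following holds for some properly exceptional set $\sN_u$. Whenever $G$ is a relatively compact open subset of $Q$ and $(t,x)\in G$ with $x\notin\sN_u$,
\[
u(t,x)=\bE^x u(t-\tau,X_\tau),\qquad\text{where }\tau=\inf\{v>0:(t-v,X_v)\notin G\}.
\]

Given a homeomorphism $\phi$ of $[0,\infty)$, the \emph{parabolic Harnack inequality} \ref{PHI} is the following statement. There are $c_0\in(0,1)$, $0<C_1<C_2<C_3<C_4$ and $C_5>1$ such that
\begin{equation}\label{PHI}\tag{$\mathrm{PHI}(\phi)$}
\esssup_{(t_0+C_1\phi(r),\,t_0+C_2\phi(r))\times B(x_0,c_0r)}u
\le C_5\essinf_{(t_0+C_3\phi(r),\,t_0+C_4\phi(r))\times B(x_0,c_0r)}u
\end{equation}
for all $x_0\in M$, $t_0\ge0$, $r>0$ and every $u:[0,\infty)\times M\to[0,\infty)$ that is caloric on $(t_0,t_0+C_4\phi(r))\times B(x_0,r)$. The essential bounds refer to $dt\otimes\mu$.
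\end{definition}

\begin{theorem}\label{t:main}
Let $(M,d)$ be a locally compact separable metric space, $\mu$ a Radon measure on $M$ with full support, and $(\sE,\sF)$ a regular symmetric Dirichlet form of pure jump type on $L^2(M,\mu)$. Suppose that its Hunt process satisfies \ref{PHI} for some homeomorphism $\phi$ of $[0,\infty)$. Then $(\sE,\sF)$ has a jump kernel, and this kernel is locally essentially bounded on $M\times M\setminus\diag$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Theorem \ref{t:main} contains \cite[Theorem 1.2]{LM}. That result assumes in addition that $M$ is complete and unbounded, that $\mu$ is doubling, and that $\phi(R)/\phi(r)$ has two-sided polynomial bounds.
\item The proof applies to any regular Dirichlet form, with $J$ the jumping measure in its Beurling--Deny decomposition. Indeed, $\sE$ is only evaluated on pairs of functions with disjoint supports, and the strongly local and killing parts vanish on such pairs.
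\end{enumerate}
\end{remark}

The overall strategy is due to \cite[Proposition 4.7]{BBK}: apply the Harnack inequality to a caloric function whose exterior data last for a short time, and let that time tend to zero. It was carried to metric measure spaces in \cite[Proposition 3.3]{CKW} and \cite{LM}, where the caloric function is defined by the time and place of exit from a ball and is computed by a L\'evy system formula. The proof in \cite{LM} also uses Revuz measures, continuity and two-sided bounds for heat kernels, and a covering argument. Liu \cite[Section 3.1]{Liu} gives an analytic counterpart of the argument in \cite{CKW}, again assuming that $J=\widetilde J(x,dy)\,\mu(dx)$.

What is new here is the caloric function \eqref{e:u}. It involves the position of $X$ at two deterministic times, so it can be read off from the semigroup. It gives a mean value inequality for $P_s$ itself (Lemma \ref{l:mvi}), and $J$ appears only in the limit $s\downarrow0$. The other steps are known. Integrating the Harnack inequality over a ball is classical (see \cite[Lemma 4.1]{BBK}). Using a mean value inequality once in each variable is taken from \cite[Proposition 4.9]{BBK} and \cite{LM}. Recovering $J$ from $s^{-1}P_s$ is a standard way to derive jump kernel bounds from heat kernel bounds (see \cite{Dav} for a recent instance).

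\begin{notation}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(M,\mu)$. For a ball $B=B(x_0,r)$ we put $B'=B(x_0,c_0r)$. For Borel sets $A_1,A_2$ and $s>0$ we put
\[
J_s(A_1,A_2)=\frac1{2s}\int_{A_1}P_s\one_{A_2}\,d\mu .
\]
Since $P_s$ is symmetric, $J_s(A_1,A_2)=J_s(A_2,A_1)$.
\end{notation}

\section{Proof}

We prove the mean value inequality in \S\ref{s:mvi}, recall how $J_s$ approximates $J$ in \S\ref{s:limit}, and combine the two in \S\ref{s:end}.

\subsection{A mean value inequality}\label{s:mvi}

\begin{lemma}\label{l:mvi}
Assume \ref{PHI}. Let $B=B(x_0,r)$ be a relatively compact ball, $A\subset M\setminus B$ a Borel set, and $s>0$. Then
\[
P_s\one_A\le\frac{C_5}{\mu(B')}\int_B P_s\one_A\,d\mu\qquad\mu\text{-a.e.\ on }B'.
\]
\end{lemma}

The idea is to start the heat flow from $\one_A$, wait for time $s$, erase everything outside $B$, and let the flow continue. Both interventions take place outside $B$, so the resulting function is caloric in $B$.

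\begin{proof}
Let $T=C_1\phi(r)$. Extend every path to negative times by setting $X_v=x_0$ for $v<0$. For $t\ge0$ define
\begin{equation}\label{e:u}
Y_t=\one_B(X_{t-T})\,\one_A(X_{t-T+s}),\qquad u(t,x)=\bE^xY_t,
\end{equation}
with $u(t,x)=0$ for $x\in\sN$. The formula also gives $0$ at $x=\Delta$, because $\one_A(x_0)=\one_A(\Delta)=0$. Paths are right continuous, so $Y_t(\omega)$ is jointly measurable in $(t,\omega)$, and $u$ is a Borel function with values in $[0,1]$.

We claim that $u$ is caloric on $Q=(0,C_4\phi(r))\times B$. Let $G$ be a relatively compact open subset of $Q$, let $(t,x)\in G$ with $x\notin\sN$, and let $\tau\le t$ be the exit time of $v\mapsto(t-v,X_v)$ from $G$. The following holds $\bP^x$-almost surely for all real $v$:
\begin{itemize}
\item if $v\ge\tau$, then $X_v=X_{v-\tau}\circ\theta_\tau$;
\item if $v<\tau$, then $X_v$ and $X_{v-\tau}\circ\theta_\tau=x_0$ both lie in $B$.
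\end{itemize}
The functions $\one_B$ and $\one_A$ are constant on $B$, so in either case they take the same values at $X_v$ as at $X_{v-\tau}\circ\theta_\tau$. Hence
\[
Y_t(\omega)=Y_{t-\tau(\omega)}(\theta_{\tau(\omega)}\omega)\qquad\text{for $\bP^x$-a.e.\ }\omega.
\]
The strong Markov property at $\tau$ gives $u(t,x)=\bE^xu(t-\tau,X_\tau)$, which proves the claim.

Now put $g=\one_BP_s\one_A\in L^1\cap L^2$. By the Markov property,
\[
u(T+t,\cdot)=P_tg\quad\text{on }M\setminus\sN,\qquad t\ge0.
\]
Since $\int_MP_tg\,d\mu=\int_Mg\,P_t\one\,d\mu\le\int_Mg\,d\mu$, the average of $u(T+t,\cdot)$ over $B'$ is at most $m:=\mu(B')^{-1}\int_Mg\,d\mu$. So the essential infimum in \ref{PHI}, with $t_0=0$, is at most $m$. By \ref{PHI} and Fubini's theorem, for almost every $t\in(0,(C_2-C_1)\phi(r))$ we have
\[
P_tg\le C_5m\qquad\mu\text{-a.e.\ on }B'.
\]
Let $t\downarrow0$ along such times. As $P_tg\to g$ in $L^2$, we get $g\le C_5m$ almost everywhere on $B'$, which is the assertion.
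\end{proof}

\subsection{Small time limit}\label{s:limit}

The next lemma is standard and does not involve the Harnack inequality. We include its proof.

\begin{lemma}\label{l:limit}
If $U_1,U_2\subset M$ are open sets with disjoint compact closures, then
\[
J(U_1\times U_2)\le\liminf_{s\downarrow0}J_s(U_1,U_2)\le\limsup_{s\downarrow0}J_s(U_1,U_2)\le J(\overline{U_1}\times\overline{U_2})<\infty.
\]
\end{lemma}

\begin{proof}
By the spectral theorem, $\sE(f_1,f_2)=\lim_{s\downarrow0}s^{-1}\langle f_1,f_2-P_sf_2\rangle$ for $f_1,f_2\in\sF$ \cite[Lemma 1.3.4]{FOT}. If $f_1,f_2\in\sF\cap C_c(M)$ have disjoint supports, this and the symmetry of $J$ give
\begin{equation}\label{e:limit}
\lim_{s\downarrow0}\frac1{2s}\langle f_1,P_sf_2\rangle=-\frac12\sE(f_1,f_2)=\int f_1(x)f_2(y)\,J(dx,dy).
\end{equation}
For a compact subset $K$ of an open set $W$, there is $f\in\sF\cap C_c(M)$ with $\one_K\le f\le\one_W$. Indeed, take $h\in C_c(M)$ equal to $3$ on $K$ and to $0$ off $W$. By regularity there is $w\in\sF\cap C_c(M)$ with $\sup|w-h|<1$, and we can take $f=(w-1)^+\wedge1$.

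For compact $K_i\subset U_i$, apply \eqref{e:limit} with $\one_{K_i}\le f_i\le\one_{U_i}$. This bounds the lower limit below by $J(K_1\times K_2)$, and we let $K_i\uparrow U_i$. Next let $W_i$ be the open $\varepsilon$-neighbourhood of $\overline{U_i}$. For small $\varepsilon$ the sets $W_1,W_2$ have disjoint compact closures, so $J(W_1\times W_2)<\infty$. Applying \eqref{e:limit} with $\one_{\overline{U_i}}\le f_i\le\one_{W_i}$ bounds the upper limit above by $J(W_1\times W_2)$, and we let $\varepsilon\downarrow0$.
\end{proof}

\subsection{Existence of the jump kernel}\label{s:end}

\begin{proof}[Proof of Theorem \ref{t:main}]
Given $x_1\ne x_2$, choose $r>0$ so small that the balls $B_i=B(x_i,r)$ have disjoint compact closures. Let $U_i\subset B_i'$ be open. Apply Lemma \ref{l:mvi} with $(B,A)=(B_1,U_2)$ and integrate over $U_1$. Then use the symmetry of $J_s$, apply the lemma with $(B,A)=(B_2,B_1)$, and integrate over $U_2$. This gives
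\begin{equation}\label{e:twice}
J_s(U_1,U_2)\le\frac{C_5\,\mu(U_1)}{\mu(B_1')}\,J_s(B_1,U_2)\le\frac{C_5^2\,\mu(U_1)\mu(U_2)}{\mu(B_1')\mu(B_2')}\,J_s(B_1,B_2).
\end{equation}
Letting $s\downarrow0$ and using Lemma \ref{l:limit}, we obtain
\[
J(U_1\times U_2)\le\Lambda\,\mu(U_1)\mu(U_2),\qquad\text{where }\Lambda=\frac{C_5^2\,J(\overline{B_1}\times\overline{B_2})}{\mu(B_1')\mu(B_2')}<\infty.
\]
By outer regularity of $\mu$, the same bound holds for all Borel sets $U_i\subset B_i'$. The product measure of a Borel set is the infimum of the total measures of its countable covers by Borel rectangles. Therefore
\[
J\le\Lambda\,(\mu\otimes\mu)\qquad\text{on }B_1'\times B_2'.
\]
By separability, countably many of the open sets $B_1'\times B_2'$ cover $M\times M\setminus\diag$. Hence $J$ is absolutely continuous with respect to $\mu\otimes\mu$, and its density is at most $\Lambda$ almost everywhere on $B_1'\times B_2'$.
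\end{proof}

\begin{remark}
The argument also gives a quantitative estimate. Let $B$ be a ball and $W$ an open set such that $\overline B$ and $\overline W$ are compact and disjoint. One application of Lemma \ref{l:mvi}, as in the first half of \eqref{e:twice}, and Lemma \ref{l:limit} yield
\[
J(U\times W)\le C_5\,\frac{\mu(U)}{\mu(B')}\,J(\overline B\times\overline W)\qquad\text{for all open }U\subset B'.
\]
When $\mu$ is doubling, $\mu(B')$ is comparable to $\mu(B)$, and this is an integrated form of (UJS) of the kind proved in \cite[Lemma 2.4]{LM}.
\end{remark}

\end{document}
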